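\documentclass{amsproc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\coCH}{\widehat{\mathrm{co}\mathcal{CH}}_*}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[The coHochschild model for the free loop space]
{A direct proof of the coHochschild model\\ for the free loop space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
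We give a short proof of Rivera's theorem that, for any simplicial set $X$ and
any commutative ring, the extended coHochschild complex of the chains on $X$ is
naturally quasi-isomorphic to the singular chains on the free loop space of
$|X|$. We define the complex for any two maps $K\rightrightarrows X$ and compare
it with the chains on their homotopy equalizer. It suffices to test the
comparison when one map is a universal covering and the other is constant, and
in that case both sides have homology only in degree zero. The proof uses
neither Adams' cobar theorem nor Goodwillie's theorem on Hochschild homology.
\end{abstract}

\maketitle

\section{Introduction}

The \textit{free loop space} $LY$ of a topological space $Y$ consists of the
paths $[0,1]\to Y$ whose two endpoints agree, with the compact-open topology.
When $Y$ is the realization of a simplicial set $X$, Rivera \cite{Riv} showed
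that the homology of $LY$ is computed by a small complex $\coCH(C_*(X))$, the
\textit{extended coHochschild complex} of the chains on $X$. A generator is a
simplex of $X$ together with a string of simplices and formally inverted edges
that leads from its last vertex back to its first. In this article we derive his
theorem from elementary simplicial homotopy theory.

The idea is to let the two ends of a loop move independently. Given two maps
$f,g\colon K\to X$, consider the space of pairs consisting of a point $z$ of $K$
and a path from $f(z)$ to $g(z)$. For $f=g=\id_X$ this is the free loop space.
If instead $f$ is a covering and $g$ is constant, it has the homotopy type of a
discrete set, namely a fiber of the covering. We shall see that the second case
controls the first. The argument rests on four observations.

\begin{enumerate}
\item The formula for the coHochschild differential makes sense for any pair
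$f,g$. It defines a complex $\T(K;X)$ which, as a functor of $K\to X\times X$,
is a homology theory. For $X$ a Kan complex, so are the chains on the space of
paths just described.

\item A map between two such theories is a quasi-isomorphism as soon as it is
one on a family of simply connected objects whose images contain every vertex.
We may take these to be the pairs formed by a universal covering and a constant
map.

\item For such a pair, the homology of $\T(K;X)$ is freely generated by the
fiber of the covering. To see this, one looks at the first letter of a reduced
word.

\item Acyclic models give a natural map \textit{from} the chains on the space of
paths \textit{to} $\T(K;X)$. In this direction the formal inverses of edges
never have to be represented by paths. By the previous observations, we only
need to know the map in degree zero.
\end{enumerate}

The result is the main theorem of \cite{Riv}, in the following form.

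\begin{theorem*}
For every simplicial set $X$ and every commutative ring of coefficients, there
are natural quasi-isomorphisms
\[
\coCH(C_*(X))\xrightarrow{\ \simeq\ }\coCH(C_*(\Sing|X|))
\xleftarrow{\ \simeq\ }C_*^{\mathrm{sing}}(L|X|).
\]
\end{theorem*}

The proof in \cite{Riv} first contracts a Hochschild complex onto the
coHochschild complex. It then identifies the localized cobar construction with
the chains on the path category, using the model structures of Joyal and Tabuada
and the non-simply connected form of Adams' theorem \cite{Ad, RZ}; see also
\cite{HT}. It concludes with the theorem of Goodwillie \cite{Go} and
Burghelea--Fiedorowicz \cite{BF}. Rivera and Tolosa \cite{RT} also pass through
the Hochschild complex, and they keep track of the circle action. An earlier
argument of Rivera and Saneblidze \cite{RS} avoids Hochschild homology. Starting
from their combinatorial model for the based loop space, they build a
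quasi-fibration out of freehedra and cubes. None of these results is used below.
In particular, we need no previous model for the based loop space, and the
additive form of Adams' theorem comes out as a special case.

Several of the ideas we use are classical. Observations (2) and (3) adapt Adams'
strategy \cite{Ad} of comparing the acyclic cobar construction with the path
fibration, and (2) is a variant of the comparison theorem for spectral sequences
\cite{Ze}. Universal covers were used by Rivera and Wang \cite{RW} to reduce the
cobar theorem for singular chains to the simply connected case. Brown \cite{Br}
applied acyclic models \cite{EM} to twisted tensor products, and the relation of
the latter to local coefficients is exploited in \cite{RWZ}. Chain maps of the
kind in (4), for constant loops, are constructed in \cite{FRT}. For coHochschild
complexes of ordinary dg coalgebras, see \cite{HPS}. Our contribution is the
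reduction to coverings over $X\times X$, which treats based and free loops in a
single step.

\section{Preliminaries}

Throughout, $\kk$ is a commutative ring with unit, complexes are non-negatively
graded complexes of $\kk$-modules, and differentials have degree $-1$. For an
$n$-simplex $\sigma$ we write $\sigma_i$ for its $i$-th vertex, $\sigma_{i,j}$
for its edge from $\sigma_i$ to $\sigma_j$, and $\sigma_{i\dots j}$ for its face
spanned by the vertices $i,i+1,\dots,j$. Simply connected simplicial sets are
nonempty and connected. In \cite{Riv} the theorem is stated with Moore loops.
The inclusion of $LY$ into the space of Moore loops is a natural homotopy
equivalence, so the distinction does not matter.

\subsection{Simplicial sets}
We use the following textbook facts; see \cite{GJ} and \cite{GZ}.

\begin{enumerate}
\item[(S1)] The pullback of a weak equivalence along a Kan fibration is a weak
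equivalence. The map $X\to\Sing|X|$ is a weak equivalence and its target is a
Kan complex. If $X$ is a Kan complex, the endpoint map
$X^{\Delta^1}\to X\times X$ is a Kan fibration, and the simplicial set $P_xX$ of
paths ending at a vertex $x$ is contractible.

\item[(S2)] A weak equivalence induces an isomorphism on homology with
coefficients in any local system on its target.

\item[(S3)] A map $p\colon U\to X$ is a \textit{covering} if each simplex of $X$
has a unique lift through any given lift of any one of its vertices. Coverings
are Kan fibrations and are stable under pullback. A simplex $\sigma$ of $U$ is
degenerate if and only if $p\sigma$ is. Every vertex of $X$ is in the image of a
covering with $U$ simply connected. We denote the fiber over a vertex $x$ by
$U_x$.

\item[(S4)] If $K$ is simply connected, a functor on the category of simplices
of $K$ that inverts all morphisms is isomorphic to a constant functor.

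\item[(S5)] The projection from the unnormalized chains $S_*(K)$ to the
normalized chains has a natural section, which is a quasi-isomorphism.
\end{enumerate}

\subsection{Homology theories over a base}

\begin{definition}
Let $B$ be a simplicial set. A functor from $\sSet_{/B}$ to complexes is
\textit{excisive} if it preserves colimits and monomorphisms and sends weak
equivalences to quasi-isomorphisms.
\end{definition}

\begin{proposition}\label{criterion}
Let $\theta\colon F\to G$ be a natural transformation of excisive functors on
$\sSet_{/B}$. Suppose that every vertex of $B$ is in the image of some $U\to B$
such that $U$ is simply connected and $\theta_U$ is a quasi-isomorphism. Then
$\theta_K$ is a quasi-isomorphism for every $K\to B$.
\end{proposition}

\begin{proof}
Let $h_n(K)$ be the $n$-th homology of the mapping cone of $\theta_K$. The
functors $h_n$ invert weak equivalences and preserve coproducts and sequential
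colimits. A pushout along a monomorphism gives a Mayer--Vietoris sequence. We
prove that $h_n=0$ by induction, starting from $h_{-1}=0$.

Suppose $h_{n-1}=0$. The Mayer--Vietoris sequence then says that $h_n$ preserves
pushouts along monomorphisms. It follows that the natural map
\begin{equation}\label{colim}
\colim_{\Delta^r\to K}h_n(\Delta^r)\longrightarrow h_n(K)
\end{equation}
is an isomorphism for every $K$ over $B$. Indeed, it is one when $K$ is a
standard simplex, and the left side preserves all colimits in $K$, so we may
induct over the skeleta of $K$.

Every map between standard simplices is a weak equivalence. Hence, by (S4), when
$K=U$ is simply connected the diagram in \eqref{colim} is constant up to
isomorphism, and $h_n(\{u\})\cong h_n(U)$ for each vertex $u$ of $U$. The
hypothesis now shows that $h_n$ vanishes on every vertex $\Delta^0\to B$. It
therefore vanishes on every simplex $\Delta^r\to B$, and by \eqref{colim} it
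vanishes identically.
\end{proof}

\section{The coHochschild complex of a pair of maps}

\subsection{The extended cobar construction}
Let $X$ be a simplicial set. The \textit{extended cobar construction} $\A_X$ is
the following dg category, in which we compose from left to right. Its objects
are the vertices of $X$. Its morphisms are freely generated by a symbol
\[
[\sigma]\in\A_X(\sigma_0,\sigma_n)\quad\text{of degree } n-1
\]
for each nondegenerate simplex $\sigma$ of dimension $n\geq1$, with the symbols
of edges formally inverted. Thus $\A_X(y,x)$ has as a basis the \textit{reduced
words} from $y$ to $x$. These are the composable strings of letters $[\sigma]$
and $[e]^{-1}$, with $e$ an edge, in which no $[e]$ is adjacent to its inverse.

For a degenerate simplex $\sigma$, let $[\sigma]$ be the identity if $\sigma$ is
an edge and zero otherwise. The differential is the derivation determined by
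\begin{equation}\label{cobar}
d[\sigma]=\sum_{0<i<n}(-1)^i
\big([\sigma_{0\dots i}][\sigma_{i\dots n}]-[d_i\sigma]\big).
\end{equation}
The formula also holds for $\sigma=s_j\rho$ with $n\geq 2$, since its right side
then reduces to two cancelling copies of $[\rho]$. Therefore $\A_X$ is
functorial in $X$.

\subsection{The complex of a pair}
By a \textit{pair} we mean two maps $f,g\colon K\to X$ of simplicial sets, or
equivalently an object $K$ of $\sSet_{/X\times X}$. A morphism of pairs consists
of maps $K\to K'$ and $X\to X'$ commuting with both structure maps.

\begin{definition}
For a pair $f,g\colon K\to X$, let $\T(K;X)$ be the quotient of
\[
\bigoplus_{n\geq0}\ \bigoplus_{\sigma\in K_n}
\sigma\otimes\A_X(f\sigma_n,\,g\sigma_0),
\qquad |\sigma\otimes a|=n+|a|,
\]
by the summands with $\sigma$ degenerate. Its differential is $D=D_0+D_f+D_g$,
where
\begin{equation}\label{diff}
\begin{aligned}
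D_0(\sigma\otimes a)&=(-1)^n\sigma\otimes da
   +\sum_{0<i<n}(-1)^i\,d_i\sigma\otimes a,\\
D_f(\sigma\otimes a)&=-\sum_{0\leq i<n}(-1)^i\,
   \sigma_{0\dots i}\otimes[f\sigma_{i\dots n}]\,a,\\
D_g(\sigma\otimes a)&=\sum_{0<i\leq n}(-1)^{(i-1)(n-i+|a|)}\,
   \sigma_{i\dots n}\otimes a\,[g\sigma_{0\dots i}].
\end{aligned}
\end{equation}
\end{definition}

The identity $D^2=0$ is the usual one for twisted tensor products, and it holds
before passing to the quotient. Namely, the inner boundary
$\partial'=\sum_{0<i<n}(-1)^id_i$ is a square-zero coderivation of the
Alexander--Whitney coproduct. Put $\tau(\sigma)=[\sigma]$, with $\tau=0$ on
vertices. Then \eqref{cobar} is the twisting cochain equation
$d\tau+\tau\partial'=\tau\smile\tau$, which gives
$D_0^2=(D_0+D_f)^2=(D_0+D_g)^2=0$. The operators $D_f$ and $D_g$ cut off
opposite ends of $\sigma$, and they anticommute.

To see that $D$ descends to the quotient, let $\sigma=s_j\rho$. Modulo
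degenerate simplices, the only terms of $D(\sigma\otimes a)$ are
$(-1)^j\rho\otimes a$ and $(-1)^{j+1}\rho\otimes a$, and these cancel. The first
comes from $D_g$ if $j=0$, the second comes from $D_f$ if $j=n-1$, and otherwise
they come from $D_0$.

Thus $\T$ is a functor from pairs to complexes. It has a natural augmentation
$\varepsilon\colon\T(K;X)\to\kk$, which takes the value $1$ on $v\otimes w$ for
every vertex $v$ and every word $w$ of degree zero. This is a chain map because
the boundary of a basis element of degree one is a difference of two such
elements.

\subsection{Relationship with categorical coalgebras}\label{dictionary}
For the pair $f=g=\id_X$ we have
\begin{equation}\label{same}
\T(X;X)=\coCH(C_*(X)).
\end{equation}
This is only a change of notation, as we now explain. Following Holstein and
Lazarev \cite{HL}, the categorical coalgebra $C_*(X)$ of \cite{Riv} consists of
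the normalized chains, the Alexander--Whitney coproduct, a curvature $h$ defined
on $2$-simplices, and a modified boundary $\widetilde\partial$. The latter omits
the face $d_0$ when the first edge is nondegenerate and omits $d_n$ when the
last edge is nondegenerate, so that it vanishes in degree one.

The cobar construction $\mathbf{\Omega}(C_*(X))$ is free on the symbols
$[\sigma]$ with $\sigma$ nondegenerate. To recognize its differential, replace
the symbols of degenerate edges in \eqref{cobar} by identities. The terms of
length two that remain give the coproduct, those of length one give
$-\widetilde\partial$, and those of length zero give $h$. The extended
construction $\widehat{\mathbf{\Omega}}(C_*(X))$ inverts the set-like
$0$-cycles. These are the words in the edges and, if $\kk$ has nontrivial
idempotents, the combinations of such words by orthogonal idempotents with sum
$1$. Inverting them is the same as inverting the edges, so
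$\widehat{\mathbf{\Omega}}(C_*(X))=\A_X$.

The two sides of \eqref{same} therefore have the same generators. In
\eqref{diff}, the inner faces together with the terms containing the symbol of a
degenerate edge give $\widetilde\partial\sigma\otimes a$. The other terms are
$\pm\sigma\otimes da$ and the two coproduct terms of the coHochschild
differential.

\section{Invariance of the coHochschild complex}

\subsection{Changing the source}

\begin{proposition}\label{source}
For any simplicial set $X$, the functor $\T(-;X)$ on $\sSet_{/X\times X}$ is
excisive.
\end{proposition}

\begin{proof}
As a graded module, $\T(K;X)$ is the cokernel of the degeneracy maps between
direct sums indexed by simplices of $K$, so it preserves colimits. It preserves
monomorphisms because these take nondegenerate simplices to nondegenerate ones.

Filter $\T(K;X)$ by the dimension of $\sigma$. We obtain a natural first
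quadrant spectral sequence in which $E^1_{n,q}$ is the sum of the modules
$\sigma\otimes H_q\A_X(f\sigma_n,g\sigma_0)$ over the nondegenerate
$n$-simplices, and
\[
d^1(\sigma\otimes a)=d_0\sigma\otimes a[g\sigma_{0,1}]
+\sum_{0<i<n}(-1)^id_i\sigma\otimes a
+(-1)^nd_n\sigma\otimes[f\sigma_{n-1,n}]a .
\]
By \eqref{cobar}, the relation $[\rho_{0,2}]=[\rho_{0,1}][\rho_{1,2}]$ holds in
homology for each $2$-simplex $\rho$ of $X$. So there is a local system
$\mathcal{H}_q$ on $X\times X$ with value $H_q\A_X(y,x)$ at $(y,x)$, on which an
edge $(e,e')$ acts by $a\mapsto[e]^{-1}a[e']$. The isomorphism
\[
\sigma\otimes a\longmapsto\sigma\otimes[f\sigma_{0,n}]a
\]
moves the coefficient into $\mathcal{H}_q(f\sigma_0,g\sigma_0)$ and turns $d^1$
into the usual boundary with local coefficients. Hence
$E^2_{n,q}=H_n(K;(f,g)^*\mathcal{H}_q)$, and (S2) shows that weak equivalences
induce quasi-isomorphisms.
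\end{proof}

\subsection{Coverings}
The next statement is the only computation in the proof. It combines the
acyclicity of the one-sided cobar construction with the argument showing that
the Cayley graph of a free group is a tree.

\begin{proposition}\label{covering}
Let $p\colon U\to X$ be a covering and $x$ a vertex of $X$. Consider the pair in
which $f=p$ and $g$ is constant at $x$. Then
\[
\iota\colon\kk[U_x]\longrightarrow\T(U;X),\qquad u\longmapsto u\otimes\id_x,
\]
is a quasi-isomorphism, where $\kk[U_x]$ is placed in degree zero.
\end{proposition}

\begin{proof}
Let $Q$ be the cokernel of the injection $\iota$, and let $Q^0\subseteq Q$ be
the subcomplex spanned by the elements whose simplex is a vertex. A basis of
$Q^0$ is given by the elements $u\otimes w$, where $u$ is a vertex of $U$ and
$w$ is a \textit{nonempty} reduced word from $pu$ to $x$. A basis of $Q/Q^0$ is
given by the elements $\sigma\otimes w$, where $\sigma$ is nondegenerate of
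dimension $n\geq1$ and $w$ is any reduced word from $p\sigma_n$ to $x$. Since
$g$ is constant, the component $\phi\colon Q/Q^0\to Q^0$ of the differential is
\[
\phi(\sigma\otimes w)=
\begin{cases}
\sigma_1\otimes w-\sigma_0\otimes[p\sigma]w & \text{if } n=1,\\
-\sigma_0\otimes[p\sigma]w & \text{if } n\geq2.
\end{cases}
\]
Up to sign, this is the basis element
\[
\lambda(\sigma\otimes w)=
\begin{cases}
\sigma_1\otimes w & \text{if $n=1$ and $w$ begins with $[p\sigma]^{-1}$},\\
\sigma_0\otimes[p\sigma]w & \text{otherwise},
\end{cases}
\]
plus at most one term with a shorter reduced word.

The map $\lambda$ is a bijection between the two bases, as one sees from the
first letter of $w$ in a basis element $u\otimes w$ of $Q^0$. If $w=[\rho]w'$,
the only preimage is $\sigma\otimes w'$, where $\sigma$ is the lift of $\rho$
with first vertex $u$. If $w$ begins with $[e]^{-1}$, the only preimage is
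$\sigma\otimes w$, where $\sigma$ is the lift of $e$ with last vertex $u$.

By induction on word length, $\phi$ is bijective. It anticommutes with the
differentials and induces the connecting homomorphism of
$0\to Q^0\to Q\to Q/Q^0\to0$. That homomorphism is thus an isomorphism, and $Q$
is acyclic.
\end{proof}

\begin{corollary}\label{acyclic}
If $f,g\colon K\to X$ is a pair with $K$ and $X$ weakly contractible, then
$\varepsilon\colon\T(K;X)\to\kk$ is a quasi-isomorphism.
\end{corollary}

\begin{proof}
Choose a vertex $v$ of $K$, and regard $X$ as an object over $X\times X$ by
means of the identity and the constant map at $gv$. Propositions \ref{source}
and \ref{covering} give quasi-isomorphisms
\[
\T(K;X)\longleftarrow\T(\{v\};X)\longrightarrow\T(X;X)
\xleftarrow{\ \iota\ }\kk,
\]
all of which commute with the augmentations.
\end{proof}

\subsection{Changing the target}

\begin{proposition}\label{target}
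Let $\beta\colon X\to X'$ be a weak equivalence. For every pair
$K\rightrightarrows X$, the induced map $\T(K;X)\to\T(K;X')$ is a
quasi-isomorphism.
\end{proposition}

\begin{proof}
Both sides are excisive functors of $K\to X\times X$, so we may use Proposition
\ref{criterion}. Given a vertex $(y,x)$, choose a simply connected covering
$V\to X'$ whose image contains $\beta y$, and let $p\colon U\to X$ be its
pullback. By (S1) the map $U\to V$ is a weak equivalence. Thus $U$ is simply
connected, and $(y,x)$ is in the image of $(p,x)\colon U\to X\times X$. Consider
\[
\kk[U_x]\xrightarrow{\ \iota\ }\T(U;X)\longrightarrow\T(U;X')
\longrightarrow\T(V;X').
\]
Since $U_x=V_{\beta x}$, the first map and the composite are quasi-isomorphisms
by Proposition \ref{covering}. The last map is one by Proposition \ref{source}.
Hence so is the middle map.
\end{proof}

\section{The coHochschild complex as a model for the free loop space}

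For a pair $f,g\colon K\to X$, put
\[
E(K;X)=K\times_{X\times X}X^{\Delta^1}.
\]
Its $n$-simplices consist of a simplex $\sigma\colon\Delta^n\to K$ and a
homotopy $\Delta^n\times\Delta^1\to X$ from $f\sigma$ to $g\sigma$. In other
words, they are the morphisms of pairs
\[
\xi\colon(\Delta^n\rightrightarrows\Delta^n\times\Delta^1)\longrightarrow
(K\rightrightarrows X),
\]
where the pair on the left is given by the two ends of the cylinder.

\begin{theorem}\label{equalizer}
There is a chain map $\theta\colon S_*(E(K;X))\to\T(K;X)$, natural in the pair,
which is a quasi-isomorphism whenever $X$ is a Kan complex.
\end{theorem}

\begin{proof}
We construct $\theta$ by acyclic models. The complexes
$M^n=\T(\Delta^n;\Delta^n\times\Delta^1)$ form a cosimplicial object, with
cofaces $\delta^i$, and $\varepsilon\colon M^n\to\kk$ is a quasi-isomorphism by
Corollary \ref{acyclic}. Let $z_0=v\otimes[e]\in M^0$, where $v$ is the vertex
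of $\Delta^0$ and $e$ is the nondegenerate edge of $\Delta^1$. For $n\geq 1$,
choose inductively $z_n\in M^n$ of degree $n$ with
\[
Dz_n=\sum_{i=0}^n(-1)^i\delta^iz_{n-1}.
\]
This is possible because the right side has augmentation zero when $n=1$, and is
a cycle by the cosimplicial identities when $n\geq2$. For an $n$-simplex $\xi$
of $E(K;X)$, define $\theta(\xi)=\T(\xi)(z_n)$. This is a natural chain map. In
degree zero it sends a vertex $v$ of $K$ with an edge $\gamma$ from $fv$ to $gv$
to the element $v\otimes[\gamma]$.

Now let $X$ be a Kan complex. The functor $K\mapsto S_*(E(K;X))$ on
$\sSet_{/X\times X}$ is excisive, because pulling back along the fibration
$X^{\Delta^1}\to X\times X$ preserves colimits, monomorphisms and, by (S1), weak
equivalences. By Propositions \ref{criterion} and \ref{source} and by (S3), it
suffices to treat the pair formed by a covering $p\colon U\to X$ and the
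constant map at a vertex $x$.

In this case $E(U;X)=U\times_XP_xX$. Pulling back the weak equivalence
$\{x\}\to P_xX$ along $p$, we see that constant paths define a weak equivalence
$U_x\to E(U;X)$. So the first map in
\[
\kk[U_x]\longrightarrow S_*(E(U;X))\xrightarrow{\ \theta\ }\T(U;X)
\]
is a quasi-isomorphism. The composite sends $u$ to
$u\otimes[s_0x]=u\otimes\id_x$, so it is the quasi-isomorphism $\iota$ of
Proposition \ref{covering}. Hence $\theta$ is a quasi-isomorphism.
\end{proof}

\begin{theorem}\label{main}
For every simplicial set $X$ there are quasi-isomorphisms of dg $\kk$-modules,
natural in $X$,
\[
\coCH(C_*(X))\longrightarrow\coCH(C_*(\Sing|X|))
\longleftarrow C_*^{\mathrm{sing}}(L|X|).
\]
\end{theorem}

\begin{proof}
Put $Z=\Sing|X|$, and use the pairs $(\id_X,\id_X)$ and $(\id_Z,\id_Z)$. By
\eqref{same}, the map induced by $X\to Z$ on extended coHochschild complexes is
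the composite
\[
\T(X;X)\longrightarrow\T(X;Z)\longrightarrow\T(Z;Z).
\]
It is a quasi-isomorphism by Propositions \ref{target} and \ref{source}.

An $n$-simplex of $E(Z;Z)$ is a continuous map $|\Delta^n|\times[0,1]\to|X|$
whose restrictions to the two ends agree. Thus $E(Z;Z)=\Sing(L|X|)$. Since $Z$
is a Kan complex, Theorem \ref{equalizer} gives a natural quasi-isomorphism
$S_*(\Sing(L|X|))\to\T(Z;Z)$. Precomposing with the section in (S5) gives the
required map on normalized singular chains.
\end{proof}

\begin{remark}
The same proof applies to any pair $f,g\colon K\to X$. It shows that $\T(K;X)$
is naturally quasi-isomorphic to the singular chains on the homotopy equalizer
of $|f|$ and $|g|$. For $K=\Delta^0$ we find that $\A_X(y,x)$ models the space
of paths from $y$ to $x$, which is the additive part of the theorems of
\cite{Ad} and \cite{HT}. We make no claim about the compatibility of $\theta$
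with concatenation of paths or with rotation of loops. Neither is part of the
main theorem of \cite{Riv}; for rotation, see \cite{RT}.
\end{remark}

\end{document}
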